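# On cacti of arbitrary dimension and the little discs operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann proved that spineless cacti form an $E_2$ operad and that cacti are equivalent to the framed little 2-discs. We extend both results to tree-like configurations of $d$-spheres. Spineless $d$-dimensional cacti form an $E_{d+1}$ operad for every $d\ge 1$. The $d$-dimensional cacti with topological pinching maps are equivalent to the little $(d+1)$-discs with structure group $\mathrm{Homeo}^+(S^d)$, and they model the framed little $(d+1)$-discs if and only if $d\le 3$. Finally, for every $d\geq 2$ we construct an operad of cacti with semialgebraic pinching maps which is equivalent to the framed little $(d+1)$-discs.

## Introduction

Voronov [V] introduced cacti to explain the operations of string topology. A cactus is a tree-like union of circles, together with a pinching map from the standard circle onto this union. Kaufmann [K] proved that spineless cacti form an $E_2$ operad and deduced that cacti are equivalent to the framed little 2-discs. Salvatore [S] described versions of both operads inside the coendomorphism operad of the circle, and Hepworth [He] gave a geometric form of the equivalence. These arguments use that the spaces involved are aspherical, which is special to lobes of dimension one.

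Sullivan and Voronov proposed to replace the circles by $d$-spheres in order to study spaces of maps from $S^d$ to a manifold. The account in [CV, Section 5.1] gives a morphism from the rational homology of the framed little $(d+1)$-discs to that of an operad of such cacti, and leaves the direct relation between the operads open. Bargheer [Ba] reports that attempts to construct an equivalence run into the diffeomorphism group of $S^d$. He obtained instead a different, coloured $E_{d+1}$ operad, the cleavage operad. An algebraic relative in characteristic zero is the higher braces operad of Calaque and Willwacher [CW]. We know of no earlier equivalence between an operad of cacti and a little discs operad for any $d\ge2$.

We establish such equivalences in all dimensions. Following Salvatore, we regard a cactus as a map $S^d\to (S^d)^n$. The weakly monotone maps of the circle are replaced by uniform limits of homeomorphisms of $S^d$. There are three results.

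1. The operad $\mathcal Cact_d$ of spineless cacti is an $E_{d+1}$ operad for every $d\ge 1$ (Theorem 3.1.1). The case $d=1$ is Kaufmann's theorem.
2. The operad $\mathcal Cacti_d$ of all cacti is equivalent to the little $(d+1)$-discs with structure group $\mathrm{Homeo}^+(S^d)$. It is equivalent to the framed little $(d+1)$-discs exactly when $d\le3$ (Theorems 4.1.1 and 4.1.2).
3. The failure for $d\ge4$ can be repaired without adding data to a cactus. For every $d\ge 2$, the cacti whose pinching maps are built from rotations and one explicit family of semialgebraic maps form an operad. With its direct limit topology, this operad is equivalent to the framed little $(d+1)$-discs (Theorem 4.2.1).

In positive arities the results remain true if the pinching map is required to be one-to-one away from the joints of the lobes and, in the spineless case, the base point (Corollary 4.2.2).

No recognition principle is used. We pass to an open neighbourhood of the cacti in which the maps can be taken to be homeomorphisms. We then give each lobe a real height and shrink the lobes from the top down. The positions and heights of the lobes form a configuration in $\mathbb R^{d}\times\mathbb R$. The idea of trading an order for an extra coordinate is familiar from Budney's overlapping cubes [Bu]. The main external input is the local contractibility of homeomorphism groups [Ce, EK].

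The paper is organized as follows. Section 1 treats the change of structure group of an operad. Section 2 defines the varieties of cacti. Section 3 computes their homotopy types and proves the theorem on spineless cacti. Section 4 contains the framed results. The Appendix proves the properties of the semialgebraic maps.

## 1 Operads and their structure groups

### 1.1 Conventions

We fix $d\ge1$. Operads are topological, symmetric and unital, with a point in arity zero. An *equivalence* is a morphism which is a weak homotopy equivalence in each arity. Operads joined by a chain of equivalences are *equivalent*, written $\simeq$. The symmetric groups act freely on the operads that we compare. After realizing singular sets, our equivalences therefore become equivariant homotopy equivalences, as in [K].

We write $\mathcal D$ and $f\mathcal D$ for the little and the framed little $(d+1)$-discs operads, and $F_n(X)$ for the ordered configuration space of $X$. If $M$ is a topological monoid and $Z$ is a space over $M^n$, then $\Phi Z$ denotes the homotopy fibre over $(1,\dots,1)$.

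To prove that an inclusion $Z\subset Z'$ is a weak equivalence, we deform each map $(Q,\partial Q)\to(Z',Z)$ of a cube, through maps of pairs, into $Z$.

### 1.2 Change of the structure group

For an operad $P$, composition with the point of arity zero gives maps $r:P(n)\to P(1)^n$. They form a morphism to the operad built on the monoid $P(1)$, in the sense of [K, 4.2]. The following construction is standard; compare [KK].

**1.2.1 Definition.** Let $N$ be a topological group with a homomorphism $N\to P(1)$. Let $P[N](n)$ be the space of triples $(x,a,\gamma)$, where $x\in P(n)$, $a\in N^n$, and $\gamma$ is a path in $P(1)^n$ from the image of $a$ to $r(x)$. With paths composed pointwise, $P[N]$ is an operad.

A morphism $P\to P'$ is a *fibre equivalence* if all the maps $\Phi P(n)\to\Phi P'(n)$ are weak equivalences.

**1.2.2 Lemma.**

i) *If $N\to P(1)$ is a weak equivalence, then $P[N]\to P$ is an equivalence.*

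ii) *There is a natural homeomorphism $P[N](n)\cong\Phi P(n)\times N^n$. Hence a fibre equivalence $P\to P'$ induces an equivalence $P[N]\to P'[N]$.*

*Proof.* The map $P[N](n)\to P(n)$ is a fibration whose fibres are homotopy fibres of $N^n\to P(1)^n$. This gives i). The group $N^n$ acts on the right by composition in the inputs, and the homeomorphism in ii) is $(x,a,\gamma)\mapsto((xa^{-1},\gamma a^{-1}),a)$. ∎

### 1.3 Operads of embeddings

Let $\mathring D$ be the interior of $D^{d+1}$, with centre $o$. Let $\mathcal Emb(n)$ be the space of $n$-tuples of topological embeddings $\mathring D\to\mathring D$ with disjoint images, with the compact-open topology. There are morphisms $\mathcal D\to f\mathcal D\to\mathcal Emb$. If a group $N$ acts on $\mathring D$, we call $\mathcal Emb[N]$ the *little $(d+1)$-discs with structure group $N$*.

**1.3.1 Lemma.** *For $P=\mathcal D$, $f\mathcal D$ or $\mathcal Emb$, evaluation at $o$ gives a weak equivalence $\Phi P(n)\to F_n(\mathring D)$. In particular $\mathcal D\to\mathcal Emb$ and $f\mathcal D\to\mathcal Emb$ are fibre equivalences.*

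*Proof.* Let $W\subset P(1)^n$ consist of the tuples with distinct values at $o$. Precomposition with scalings moves any compact family in $W$ into $P(n)$, and it preserves $P(n)$. So $P(n)\to W$ is a weak equivalence. Evaluation $P(1)\to\mathring D$ is a fibre bundle over a contractible base, and $W$ is the restriction of its $n$-th power to $F_n(\mathring D)$. Thus $W\to F_n(\mathring D)\times P(1)^n$ is a weak equivalence. Now take homotopy fibres. ∎

## 2 Varieties of $d$-dimensional cacti

### 2.1 General setup

**2.1.1 Definition.** Let $X$ be $S^d$ or $D^{d+1}$. A *lobe monoid* is a topological monoid $M$ acting continuously on $X$ by surjections which map $S^d$ onto $S^d$. We write $M^\circ$ for the submonoid of elements acting by homeomorphisms.

An *$M$-cactus with $n$ lobes* is a tuple $f\in M^n$ for which there are points $p_{ij}\in S^d$, $i\ne j$, such that

$$f_i(x)=p_{ij}\quad\text{or}\quad f_j(x)=p_{ji}\qquad\text{for all }x\in X\text{ and all } i\neq j. \tag{2.1}$$

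These tuples form a subspace $\mathcal C_M(n)\subset M^n$. The points $p_{ij}$ are the *joints*. They are unique, since $p_{ij}$ is the value of $f_i$ on $f_j^{-1}(y)$ for all but one $y$. The gluing maps are

$$f\circ_i f'=(f_1,\dots,f_{i-1},\ f'_1f_i,\dots,f'_mf_i,\ f_{i+1},\dots,f_n).$$

**2.1.2 Proposition.** *The spaces $\mathcal C_M(n)$ form an operad.*

*Proof.* The formula defines the operad built on the opposite monoid of $M$, so only (2.1) has to be checked. The pair $(f_l,f'_jf_i)$ has joints $p_{li}$ and $f'_j(p_{il})$. The pair $(f'_jf_i,f'_kf_i)$ has joints $p'_{jk}$ and $p'_{kj}$. ∎

Although (2.1) only concerns pairs, it forces the expected shape.

**2.1.3 Proposition.** *Let $f\in\mathcal C_M(n)$, $n\ge1$. The image of the pinching map $f:X\to X^n$ is the union of the lobes*

$$\Lambda_i=\{y\in X^n: y_j=p_{ji}\text{ for all }j\ne i\}\cong X.$$

*The dual graph, which has a white vertex for each lobe and a black vertex for each intersection point, is a tree.*

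*Proof.* If $f_i(x)$ is none of the $p_{ij}$, then $f(x)\in\Lambda_i$. Since $f_i$ is onto and the image of $f$ is closed, this image contains $\Lambda_i$. A point of the image outside all lobes has a joint in every coordinate, so there are finitely many such points. They would be isolated in the connected image, so there are none. In particular the dual graph is connected.

Suppose that it has a cycle through distinct lobes $\Lambda_{i_1},\dots,\Lambda_{i_m}$. The coordinate $y_{i_1}$ is constant on the connected set $\Lambda_{i_2}\cup\dots\cup\Lambda_{i_m}$ and injective on $\Lambda_{i_1}$. So the two black vertices of the cycle on $\Lambda_{i_1}$ coincide, a contradiction. ∎

### 2.2 Cacti, spineless cacti and solid cacti

**2.2.1 Notation.** Let $G$ and $L$ be the groups of orientation preserving homeomorphisms of $S^d$ and of $D^{d+1}$. Let $K$ be the group of homeomorphisms of $D^d$ which fix the boundary pointwise. A bar denotes the closure in the space of self-maps, with the uniform topology. A map is *one-to-one over* a set if each point of that set has exactly one preimage. Let $\hat L\subset\bar L$ be the submonoid of maps which are one-to-one over $\mathring D$.

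Fix a point $\infty\in S^d$. We identify $D^{d+1}\setminus\infty$ conformally with the half-space $\mathbb R^d\times[0,\infty)$, so that $o=(0,1)$ and $S^d\setminus\infty=\mathbb R^d$. The map $x\mapsto x/(1-|x|)$ identifies $D^d/\partial D^d$ with $\mathbb R^d\cup\infty=S^d$. In this way $\bar K$ acts on $S^d$ and fixes $\infty$.

**2.2.2 Definition.** The operads of $d$-dimensional *cacti*, *spineless cacti* and *solid cacti* are

$$\mathcal Cacti_d=\mathcal C_{\bar G},\qquad \mathcal Cact_d=\mathcal C_{\bar K},\qquad \mathcal Sol_d=\mathcal C_{\hat L}.$$

For $X=S^d$, a cactus is *tight* if each $f_i$ is one-to-one over the complement of its joints $p_{ij}$. In the spineless case we also exempt $\infty$. By the description of the joints in 2.1.2, tight cacti of positive arity are closed under gluing.

**2.2.3 Remark.** For $d=1$ the monoids $\bar K$ and $\bar G$ consist of the weakly monotone maps of degree one. Then $\mathcal Cact_1$ and $\mathcal Cacti_1$ are the operads $MS$ and $fMS$ of [S, Section 4]. It is explained there that in positive arities they are equivalent to the spineless cacti and the cacti of [K], by a contractible choice of parametrization.

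**2.2.4 Lemma.** *There are morphisms of operads*

$$\mathcal Cact_d\longrightarrow\mathcal Cacti_d\longleftarrow\mathcal Sol_d\longrightarrow\mathcal Emb. \tag{2.2}$$

*The first passes to $D^d/\partial D^d$, the second restricts to the boundary, and the third sends $f$ to $(f_i^{-1}|_{\mathring D})_i$.*

*Proof.* Only the third needs comment. Let $h_k\to h$ in $\hat L$ and $y_k\to y$ in $\mathring D$. Every limit point of $h_k^{-1}(y_k)$ is mapped to $y$ by $h$, so it equals $h^{-1}(y)$. Thus $h^{-1}(y)$ is continuous in $(h,y)$. It lies in $\mathring D$ because $h(S^d)=S^d$. The images of the $f_i^{-1}$ are disjoint by (2.1), since the joints lie on the boundary. ∎

### 2.3 Algebraic cacti

In this subsection $d\ge2$. For $s\in[-1,1]$ put $c=s^2/100$ and define rational functions

$$\theta_s(z)=z-\frac{s(1-z^2)}{2(1-sz)},\qquad \chi_s(z)=z+\Big(\frac s2-z\Big)\frac{c(1-z^2)}{c(1-z^2)+4-z^2},\qquad \phi_s=\theta_s\circ\chi_s .$$

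Common factors are cancelled, so that $\phi_0(z)=z$ and $\theta_1(z)=(z-1)/2$. For $|s|<1$ the function $\phi_s$ is an increasing diffeomorphism of $[-1,1]$, while $\phi_1$ maps $[-1,1]$ diffeomorphically onto $[-1,0]$; see A.1. We set $\phi_1^{-1}(z)=1$ for $z\in[0,1]$. The small perturbation $\chi_s$ serves only in the proof of 2.3.2.

**2.3.1 Definition.** Let $v=sp\in D^{d+1}$, with $p\in S^d$ and $0\le s\le1$. Let $\kappa_v:S^d\to S^d$ preserve each meridian from $-p$ to $p$ and change the coordinate $z=\langle x,p\rangle$ to $\phi_s^{-1}(z)$. This map depends continuously on $v$. It is the identity for $v=0$ and a homeomorphism for $|v|<1$. For $|v|=1$ it collapses the hemisphere around $v$ to $v$.

Let $J\subset\bar G$ be the monoid generated by $SO(d+1)$ and the $\kappa_v$. Since $A\kappa_vA^{-1}=\kappa_{Av}$, it is the increasing union of the compact sets

$$J_k=\{\kappa_{v_1}\cdots\kappa_{v_k}A:\ v_i\in D^{d+1},\ A\in SO(d+1)\}\subset\bar G .$$

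We give $J$ the direct limit topology. Finite products commute with direct limits of sequences of compact Hausdorff spaces, so $J$ is a lobe monoid. The operad of *algebraic cacti* is $\mathcal Cacti_d^{\rm alg}=\mathcal C_J$. It maps injectively to $\mathcal Cacti_d$.

The next statement is proved in A.2.

**2.3.2 Proposition.** *Each element of $J$ has a unique expression $\kappa_{v_1}\cdots\kappa_{v_k}A$ with $k\ge0$, all $v_i\ne0$, and $A\in SO(d+1)$.*

**2.3.3 Corollary.** *There is a deformation retraction of $J$ onto $SO(d+1)$ which takes values in $J^\circ$ at all positive times.*

*Proof.* At time $u$, replace each $v_i$ by $(1-u)v_i$. This is well defined by 2.3.2. It is continuous on $J_k\times[0,1]$, which is a quotient of $(D^{d+1})^k\times SO(d+1)\times[0,1]$. ∎

## 3 Spineless cacti and the little $(d+1)$-discs

### 3.1 The $E_{d+1}$ structure

**3.1.1 Theorem.** *For every $d\ge1$, the operad $\mathcal Cact_d$ is an $E_{d+1}$ operad. That is, $\mathcal Cact_d\simeq\mathcal D$.*

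This theorem and the equivalences of Section 4 rest on one statement, whose proof fills the rest of the section.

**3.1.2 Proposition.** *The three morphisms in (2.2) are fibre equivalences. For $d\ge2$, so is $\mathcal Cacti_d^{\rm alg}\to\mathcal Cacti_d$.*

*Proof of Theorem 3.1.1.* The group $K$ is contractible by the Alexander trick, so $\mathcal Cact_d(1)=\bar K$ is weakly contractible by Lemma 3.2.1 below. The space $\mathcal D(1)$ is contractible too. Apply 1.2.2 to the trivial group. By 1.3.1 and 3.1.2 we obtain equivalences

$$\mathcal Cact_d\leftarrow\mathcal Cact_d[1]\to\mathcal Cacti_d[1]\leftarrow\mathcal Sol_d[1]\to\mathcal Emb[1]\leftarrow\mathcal D[1]\to\mathcal D.\qquad∎$$

### 3.2 Admissible monoids

Černavskii [Ce] and Edwards–Kirby [EK] proved that the homeomorphism group of a compact manifold is locally contractible. This means that every neighbourhood of the identity contains a neighbourhood which is null-homotopic in it. The same holds for $K$, by the Alexander trick. We combine this with an argument of Eilenberg and Wilder [EW].

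**3.2.1 Lemma.** *Let $\Gamma$ be $G$, $K$ or $L$. Every map $\varphi$ from a cube $Q$ to $\bar\Gamma$ is the start of a homotopy which lies in $\Gamma$ at all positive times. In particular $\Gamma\to\bar\Gamma$ is a weak equivalence.*

*Proof.* The supremum metric on $\Gamma$ is right invariant. Local contractibility therefore gives a function $\omega$, defined for small $\varepsilon$ and tending to $0$ with $\varepsilon$, with the following property. A map from a sphere to $\Gamma$ whose image has diameter at most $\varepsilon$ extends to a map of the disc whose image has diameter at most $\omega(\varepsilon)$.

Choose a fine, locally finite triangulation of $Q\times(0,1]$ whose mesh tends to zero towards $Q\times0$. Send each vertex $(q,u)$ to an element of $\Gamma$ within $\varepsilon u$ of $\varphi(q)$. If the mesh and $\varepsilon$ are small enough, we can extend over the skeleta by using $\omega$ a total of $\dim Q+1$ times. The diameters of the images of the simplices tend to zero towards $Q\times0$. So the resulting map extends continuously by $\varphi$. ∎

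**3.2.2 Notation.** Let $E=X\setminus\infty$. This is $\mathbb R^d$ or the closed half-space. We write $|\cdot|$ for its Euclidean norm and put $B_R=\{x\in E:|x|\le R\}$. The distance in $X\subset\mathbb R^{d+1}$ is written $\operatorname{dist}$. One has

$$\operatorname{dist}(x,y)\le2|x-y|,\qquad \operatorname{dist}(x,\infty)\le 2/|x|. \tag{3.1}$$

For a lobe monoid $M$, let $M_\infty$ be the submonoid fixing $\infty$.

**3.2.3 Definition.** A lobe monoid $M$ which fixes $\infty$ is *admissible* if it has the following properties.

* **(M1)** Every map from a cube to $M$ is the start of a homotopy which lies in $M^\circ$ at all positive times.
* **(M2)** The map $M^\circ\to\mathbb R^d$, $h\mapsto h^{-1}(0)$, is a Serre fibration.
* **(M3)** There is a path $\delta:[0,\infty)\to M^\circ$ with $\delta_0=1$ and $|\delta_u^{-1}(x)|\le|x|$, such that $\delta_u^{-1}\to0$ uniformly on each $B_R$ as $u\to\infty$.
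* **(M4)** There are $\rho>0$ and a continuous family $\kappa_{p,s}\in M$, for $p\in S^d$ and $s\in[0,1]$, such that $\kappa_{p,0}=1$ and $\kappa_{p,1}$ is constant on $\{x:\operatorname{dist}(x,p)<\rho\}$. Moreover $\kappa_{p,s}$ is one-to-one over the complement of $\kappa_{p,s}(p)$, with $\infty$ exempted if $M=\bar K$.

**3.2.4 Lemma.** *The monoids $\bar K$, $\bar G_\infty$, $\hat L_\infty$ and, for $d\ge2$, $J_\infty$ are admissible.*

*Proof.* For the first three monoids, $M^\circ$ is a group containing the translations by vectors in $\mathbb R^d$ and the dilations. Precomposition with translations trivializes the map in (M2), and $\delta_u(x)=e^ux$ gives (M3). For $J_\infty$ these two properties are proved in A.3.

Let $M$ be $\bar G$, $\hat L$ or $J$. The map $SO(d+1)\to S^d$, $A\mapsto A(\infty)$, is a fibration. So a homotopy in $M$ which starts in $M_\infty$ can be kept in $M_\infty$ by composing it with a family of rotations which starts at the identity. It therefore suffices to check (M1) and (M4) in $M$. Property (M1) is 3.2.1 or 2.3.3. For (M4) in $J$, take $\kappa_{p,s}=\kappa_{sp}$. In $\bar G$ and $\hat L$, take

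$$\kappa_{0,s}(x)=\max(|x|-s,0)\,x/|x|$$

and conjugate it by rotations. This is well defined because $\kappa_{0,s}$ commutes with the rotations fixing $0$.

For $\bar K$, property (M1) is 3.2.1. For (M4) we use the coordinates of $D^d$. Given $p\in D^d$, put $r=s(1-|p|)/3$. Let $\alpha_{p,s}$ collapse the $r$-ball around $p$ to $p$, stretch the shell between radii $r$ and $2r$ linearly along rays, and fix all other points. It is the identity for $p\in\partial D^d$. Put $\beta_s(x)=x/\max(|x|,1-s/2)$ and $\kappa_{p,s}=\beta_s\alpha_{p,s}$. If $|p|\le9/10$, then $\kappa_{p,1}$ is constant on the ball of radius $1/30$ around $p$. Otherwise it sends $\{|x|\ge1/2\}$ to $\infty$. This gives a uniform $\rho$. ∎

### 3.3 Approximate cacti

In this subsection $M$ is admissible, $n\ge1$ and $R\ge2$.

**3.3.1 Definition.** For $h\in M$ put $S_R(h)=h^{-1}(B_R)$, a non-empty compact subset of $E$. We write

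* $h\perp h'$ if $S_R(h)\cap S_R(h')=\emptyset$;
* $h\prec h'$ if $h(S_{2R}(h'))$ is a subset of $E$ of Euclidean diameter less than $1/R$.

Both conditions are open, and both become stronger as $R$ grows. The second says that the lobe of $h'$ is approximately attached at one point of the lobe of $h$. We define three spaces over $M^n$.

* $A_R\subset M^n$ consists of the $f$ such that, for all $i\ne j$, one of $f_i\perp f_j$, $f_i\prec f_j$, $f_j\prec f_i$ holds.
* $\tilde A_R\subset(M^\circ)^n\times\mathbb R^n$ consists of the $(f,t)$ such that each pair of distinct indices satisfies $f_i\perp f_j$, or can be ordered so that $f_i\prec f_j$ and $t_i<t_j$.
* $V\subset(M^\circ)^n\times\mathbb R^n$ consists of the $(f,t)$ such that the points $(f_i^{-1}(0),t_i)\in\mathbb R^{d+1}$ are distinct.

Clearly $\tilde A_R\subset V$. Also $\mathcal C_M(n)\subset A_R$. Indeed, (2.1) at $x=\infty$ shows that one of the two joints of a pair is $\infty$, say $p_{ji}$. Then $f_i\perp f_j$ if $p_{ij}=\infty$, and $f_i\prec f_j$ otherwise. We obtain maps over $M^n$

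$$\mathcal C_M(n)\longrightarrow A_R\longleftarrow\tilde A_R\longrightarrow V\longrightarrow F_n(\mathbb R^{d+1})\times M^n. \tag{3.2}$$

We now show that all four are weak equivalences.

**3.3.2 Lemma.** *The second and the fourth map in (3.2) are weak equivalences.*

*Proof.* By (M1), used for a short time, $U\cap(M^\circ)^n\to U$ is a weak equivalence for every open $U\subset M^n$. The space $V$ is the pullback of $(M^\circ)^n\to(\mathbb R^d)^n$ to $F_n(\mathbb R^{d+1})$. By (M2) this map is a fibration over a contractible base. This settles the fourth map.

Suppose that $f_i\prec f_j$ holds and $f_i\perp f_j$ fails. Then $f_i(S_{2R}(f_j))$ meets $B_R$, so it lies in $B_{R+1/R}$. Since $f_i$ is onto, $S_{2R}(f_j)$ is a proper subset of $S_{2R}(f_i)$. Hence, for $f\in A_R$, the relation $\prec$ orients each pair not related by $\perp$ in exactly one way, and there are no oriented cycles.

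It follows that the fibre of $\tilde A_R$ over each $f\in A_R\cap(M^\circ)^n$ is non-empty and convex. Moreover $\tilde A_R$ is open in $(M^\circ)^n\times\mathbb R^n$. So for a cube in $A_R\cap(M^\circ)^n$, any lift of its boundary extends, by Tietze's theorem and a partition of unity. This settles the second map. ∎

**3.3.3 Lemma.** *The inclusion $\tilde A_R\to V$ is a weak equivalence. Consequently $A_{R'}\to A_R$ is a weak equivalence for $R'\ge R$.*

*Proof.* Let $(f,t):(Q,Q_0)\to(V,\tilde A_R)$ be a map of a compact pair. We suppress the parameter and put $x_i=f_i^{-1}(0)$. The subset of $Q_0$ where $f_i\perp f_j$ fails is compact, and $t_i\ne t_j$ on it. So there is $\eta>0$ such that, for $i\neq j$,

$$|t_i-t_j|<\eta\quad\text{implies}\quad|x_i-x_j|\ge\eta,\ \text{ and on $Q_0$ also }f_i\perp f_j. \tag{3.3}$$

By (M3), the set $S_r(\delta_bf_j)=f_j^{-1}\delta_b^{-1}(B_r)$ lies in $S_r(f_j)$ for every $r$, and it shrinks to $x_j$ uniformly on $Q$ as $b\to\infty$. For fixed $a_0$, the maps $\delta_af_i$ with $a\le a_0$ form a compact family of homeomorphisms of $E$. Hence there are numbers $u_0\geq 0$ and $N(a_0)\ge a_0$ such that, on all of $Q$ and for all $i,j$:

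(a) $S_{2R}(\delta_bf_j)$ lies within $\eta/3$ of $x_j$ if $b\ge u_0$;

(b) $\delta_af_i\prec\delta_bf_j$ if $a\le a_0$ and $b\ge N(a_0)$.

Let $\tau$ be a lower bound for all the $t_i$ on $Q$. Put $u_{l+1}=N(u_l)$, and let $u$ be the piecewise linear function on $[\tau,\infty)$ with $u(\tau+l\eta/2)=u_l$. If $t_j\ge t_i+\eta$, there is an $l$ with $u(t_i)\le u_l$ and $u(t_j)\ge u_{l+1}$. So (b) gives

$$\delta_af_i\prec\delta_{u(t_j)}f_j\qquad\text{if }t_j\ge t_i+\eta\text{ and }a\le u(t_i). \tag{3.4}$$

We shrink the lobes from the top down. Keep $t$ fixed and put

$$f_i^\sigma=\delta_{a_i(\sigma)}f_i,\qquad a_i(\sigma)=u(t_i)\cdot\min\Big(1,\max\Big(0,\frac{t_i-\sigma}\eta\Big)\Big),$$

where $\sigma$ decreases from an upper bound for the $t_i$ to $\tau-\eta$. The points $x_i$ do not move, so this is a homotopy in $V$. At its end, the pairs with $|t_i-t_j|<\eta$ satisfy $\perp$ by (3.3) and (a), and the other pairs satisfy (3.4). So the end lies in $\tilde A_R$.

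It remains to see that $Q_0$ stays in $\tilde A_R$. A relation $f_i\perp f_j$ persists, because $S_R(f_i^\sigma)\subset S_R(f_i)$. Any other pair can be ordered so that $f_i\prec f_j$ and $t_j\ge t_i+\eta$, by (3.3). For $\sigma\ge t_i$ we have $f_i^\sigma=f_i$ and $S_{2R}(f_j^\sigma)\subset S_{2R}(f_j)$, so $f_i^\sigma\prec f_j^\sigma$. For $\sigma\le t_i$ we have $a_j(\sigma)=u(t_j)$, and (3.4) applies.

The last assertion follows from 3.3.2 and the inclusions $\tilde A_{R'}\subset\tilde A_R\subset V$. ∎

**3.3.4 Definition.** Let $0<\varepsilon<1/2$. An *$\varepsilon$-system* for $f\in M^n$ is a family of points $p_{ij}\in S^d$ such that, for all $x\in X$ and $i\neq j$,

$$\operatorname{dist}(f_i(x),p_{ij})<\varepsilon\quad\text{or}\quad\operatorname{dist}(f_j(x),p_{ji})<\varepsilon .$$

This condition is open in $(f,p)$.

**3.3.5 Lemma.**

i) *If $R\ge3/\varepsilon$, each $f\in A_R$ has an $\varepsilon$-system.*

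ii) *For each $R$ there is $\varepsilon_R$ such that every $f$ with an $\varepsilon_R$-system lies in $A_R$.*

iii) *Let $\varepsilon<1/6$, and let $f:(Q,\partial Q)\to(M^n,\mathcal C_M(n))$ be a map of a cube such that every $f(q)$ has an $\varepsilon$-system. Then there is a continuous family of $3\varepsilon$-systems which consists of the joints on $\partial Q$.*

*Proof.* i) If $f_i\perp f_j$, take $p_{ij}=p_{ji}=\infty$. If $f_i\prec f_j$, take $p_{ji}=\infty$ and $p_{ij}=f_i(x)$, where $x\in S^d$ satisfies $f_j(x)=0$. Now use (3.1).

ii) Setting $x=\infty$ shows that one point of the pair, say $p_{ji}$, is within $\varepsilon$ of $\infty$. For small $\varepsilon$ the $\varepsilon$-ball around $p_{ji}$ misses $B_{2R}$. Then $f_i(S_{2R}(f_j))$ lies in the $\varepsilon$-ball around $p_{ij}$. If that ball misses $B_R$, then $f_i\perp f_j$. If it meets $B_R$ and $\varepsilon$ is small, it lies in $E$ and has Euclidean diameter less than $1/R$, so $f_i\prec f_j$.

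iii) Two $\varepsilon$-systems $p,p'$ for the same $f$ satisfy $\operatorname{dist}(p_{ij},p'_{ij})<2\varepsilon$. To see this, choose $x$ with $f_j(x)$ outside the $\varepsilon$-balls around both $p_{ji}$ and $p'_{ji}$. Together with openness, this shows that the joints depend continuously on the cactus.

Extend the joints continuously from $\partial Q$ to a neighbourhood on which they are still $\varepsilon$-systems. Cover the interior of $Q$ by open sets with constant $\varepsilon$-systems. Combine these choices in $\mathbb R^{d+1}$ by a partition of unity, and project radially to $S^d$. Small spherical caps are convex, so the result is within $2\varepsilon$ of each system used at the given parameter. It is therefore a $3\varepsilon$-system. ∎

**3.3.6 Lemma.** *The inclusion $\mathcal C_M(n)\to A_R$ is a weak equivalence. For $X=S^d$, so is the inclusion of the tight cacti into $A_R$.*

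*Proof.* For $y\in(S^d)^{n-1}$ and $s\in[0,1]$, define $k_{y,s}=k^{(n-1)}\in M$ by

$$k^{(0)}=1,\qquad k^{(l)}=\kappa_{k^{(l-1)}(y_l),\,s}\;k^{(l-1)}.$$

These maps form compact, hence equicontinuous, families, and $k_{y,0}=1$. By (M4) and equicontinuity we can choose $\varepsilon<1/6$ so that, for all $y$ and $s$:

(a) $k_{y,1}$ is constant on the $3\varepsilon$-ball around each $y_l$;

(b) $k_{y,s}$ takes points at distance less than $3\varepsilon$ to points at distance less than $\varepsilon_R$.

Let $f:(Q,\partial Q)\to(A_R,\mathcal C_M(n))$ be a map of a cube, and let $R'\ge\max(R,3/\varepsilon)$. Since $\mathcal C_M(n)\subset A_{R'}$, Lemma 3.3.3 lets us deform $f$ into $A_{R'}$ relative to $\partial Q$. By 3.3.5 there is then a continuous family $p$ of $3\varepsilon$-systems which consists of the joints on $\partial Q$. Write $k_{i,s}$ for the map $k_{y,s}$ with $y=(p_{ij})_{j\ne i}$.

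Consider the homotopy $(k_{i,s}f_i)_i$. It stays in $A_R$ by (b) and 3.3.5 ii). It keeps $\partial Q$ in $\mathcal C_M(n)$, because postcomposition preserves (2.1). At $s=1$ it consists of cacti with joints $k_{i,1}(p_{ij})$, by (a). This proves the first assertion.

By (M4), $k_{i,s}$ is one-to-one over the complement of the points $k_{i,s}(p_{ij})$, with $\infty$ exempted in the spineless case. So tight cacti on $\partial Q$ remain tight. Continue with the homotopy $(k_{i,1}f_i^u)_i$, where $f^u$ is given by (M1). For small $u$, the family $p$ is still a $3\varepsilon$-system for $f^u$, so this is a homotopy through cacti. For $u>0$ they are all tight. ∎

### 3.4 The comparison with embeddings

**3.4.1 Lemma.** *Let $M=\hat L_\infty$. The map $f\mapsto(f_i^{-1}(o))_i$ induces a weak equivalence $\Phi\mathcal C_M(n)\to F_n(\mathring D)$.*

*Proof.* The same formula defines a map $e:A_R\to F_n(\mathring D)$. Indeed, if $f_i\perp f_j$, the points $f_i^{-1}(o)$ and $f_j^{-1}(o)$ differ because $o\in B_R$. Suppose that $f_i\prec f_j$. The set $S_{2R}(f_j)$ contains $f_j^{-1}(o)$ and a point of $S^d$. So the last coordinate of $f_i(f_j^{-1}(o))$ is less than $1/R$, and this point is not $o$.

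By the weak equivalences (3.2), it suffices to show that $e$ induces a weak equivalence on $\Phi\tilde A_R$. They also show that

$$e'(f,t)=\big(f_i^{-1}(0),\exp(-t_i)\big)_i$$

induces a weak equivalence $\Phi\tilde A_R\to F_n(\mathring D)$. In particular there is a weak equivalence $Q\to\Phi\tilde A_R$ from a finite complex. We prove that $e$ and $e'$ are homotopic on $Q$.

Apply the proof of 3.3.3 to the resulting family $(f,t):Q\to\tilde A_R$, with $Q_0=Q$. For $a\le a_0$, the last coordinates of the points $(\delta_af_i)^{-1}(o)$ have a positive lower bound. Those of $(\delta_bf_j)^{-1}(o)$ tend to zero as $b\to\infty$. Choose $N(a_0)$ so large that the latter are below this bound for $b\ge N(a_0)$.

The shrinking homotopy stays in $\tilde A_R$. It deforms $e$ to the configuration $y_i=(\delta_{u(t_i)}f_i)^{-1}(o)$. Now move $y_i$ linearly in the half-space to $(x_i,\exp(-t_i))$. If $|t_i-t_j|<\eta$, the $\mathbb R^d$-components of the two points stay within $\eta/3$ of $x_i$ and $x_j$, which are at least $\eta$ apart. If $t_j\ge t_i+\eta$, the $j$-th point has a smaller last coordinate than the $i$-th at both ends, hence throughout. So no two points collide. ∎

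*Proof of Proposition 3.1.2.* Let $M$ be $\bar G$, $\hat L$ or $J$. The group $SO(d+1)^n$ acts on $\mathcal C_M(n)\subset M^n$ by postcomposition. Evaluation at $\infty$ therefore makes this inclusion a map of fibre bundles over $(S^d)^n$, with fibres $\mathcal C_{M_\infty}(n)\subset M_\infty^n$. Hence $\mathcal C_{M_\infty}\to\mathcal C_M$ is a fibre equivalence, and we may replace each $M$ by $M_\infty$.

The homomorphisms from $\bar K$, $\hat L_\infty$ and $J_\infty$ to $\bar G_\infty$ preserve homeomorphisms, the relations $\perp$ and $\prec$, and the points $h^{-1}(0)$. So they induce maps between the diagrams (3.2) which are the identity on $F_n(\mathbb R^{d+1})$. Taking homotopy fibres shows that they induce fibre equivalences of operads. Finally, $\mathcal C_{\hat L_\infty}\to\mathcal Emb$ is a fibre equivalence by 3.4.1 and 1.3.1. ∎

## 4 The relation to the framed little discs

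### 4.1 Cacti proper

The group $G=\mathrm{Homeo}^+(S^d)$ acts on $D^{d+1}$ by coning. This gives a homomorphism $G\to\mathcal Emb(1)$. Taking inverses gives homomorphisms to $\mathcal Sol_d(1)$ and $\mathcal Cacti_d(1)$, which are compatible with (2.2). The same applies to the subgroup $SO=SO(d+1)$.

**4.1.1 Theorem.** *For every $d\ge1$ we have $\mathcal Cacti_d\simeq\mathcal Emb[G]$ and $\mathcal Cacti_d[SO]\simeq f\mathcal D$. The space $\mathcal Cacti_d(n)$ is weakly equivalent to $F_n(\mathbb R^{d+1})\times G^n$.*

*Proof.* By 1.2.2 and 3.1.2, for $N=G$ and for $N=SO$ there are equivalences

$$\mathcal Cacti_d[N]\leftarrow\mathcal Sol_d[N]\to\mathcal Emb[N].$$

The map $\mathcal Cacti_d[G]\to\mathcal Cacti_d$ is an equivalence by 3.2.1 and 1.2.2 i). The maps $\mathcal Emb[SO]\leftarrow f\mathcal D[SO]\to f\mathcal D$ are equivalences by 1.2.2 and 1.3.1. The last assertion follows from 1.2.2 ii) and 1.3.1. ∎

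**4.1.2 Theorem.** *The operads $\mathcal Cacti_d$ and $f\mathcal D$ are equivalent if and only if $d\le3$. For $d\ge4$ their integral homology groups already differ in arity one.*

*Proof.* The inclusion $SO(d+1)\to G$ is a weak equivalence for $d\le3$. This is elementary for $d=1$, and it is due to Kneser [Kn] for $d=2$ and to Hatcher [Ha] for $d=3$. In these cases 4.1.1, 3.2.1 and 1.2.2 i) give the equivalence.

Let $d\ge4$, and suppose that $G$ has the integral homology groups of $SO(d+1)$. Then $BG$ is simply connected, with finitely generated homology in each degree. By the theorems of Hopf and Borel, $H^*(BG;\mathbb Q)$ is a polynomial algebra on finitely many generators. The Gysin sequence of $S^d\to BG_\infty\to BG$ shows that $\dim H^k(BG_\infty;\mathbb Z)\otimes\mathbb Q$ grows at most polynomially in $k$. The stabilizer $G_\infty$ has index two in $\mathrm{Homeo}(\mathbb R^d)\simeq\mathrm{Top}(d)$. By transfer, the same bound holds for $B\mathrm{Top}(d)$.

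Galatius and Randal-Williams [GR, Theorem 1.5] proved that the Pontryagin classes give an injection

$$\mathbb Q[p_1,p_2,\dots]\longrightarrow H^*(B\mathrm{Top}(d);\mathbb Z)\otimes\mathbb Q$$

for all $d\ge4$. The dimension of the left side in degree $4k$ is the number of partitions of $k$. This grows faster than any polynomial, a contradiction. ∎

### 4.2 Algebraic cacti and tight cacti

**4.2.1 Theorem.** *For every $d\ge2$, the operad $\mathcal Cacti_d^{\rm alg}$ is equivalent to the framed little $(d+1)$-discs operad.*

*Proof.* In the chain

$$\mathcal Cacti_d^{\rm alg}\leftarrow\mathcal Cacti_d^{\rm alg}[SO]\to\mathcal Cacti_d[SO],$$

the first map is an equivalence by 2.3.3 and 1.2.2 i), and the second by 3.1.2 and 1.2.2 ii). Now apply 4.1.1. ∎

**4.2.2 Corollary.** *In each of $\mathcal Cact_d$, $\mathcal Cacti_d$ and $\mathcal Cacti_d^{\rm alg}$, the inclusion of the tight cacti is a weak equivalence in every positive arity. So Theorems 3.1.1, 4.1.2 and 4.2.1, and the equivalence $\mathcal Cacti_d\simeq\mathcal Emb[G]$, also hold for tight cacti when arity zero is omitted.*

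*Proof.* For admissible monoids this follows from 3.3.6. For $\bar G$ and $J$, tightness is invariant under $SO(d+1)^n$. The inclusion is thus a map of bundles over $(S^d)^n$ which is a weak equivalence on fibres. ∎

**4.2.3 Remark.** The topology on algebraic cacti agrees with the uniform topology on each set $J_k^n$, but on their union we use the direct limit topology. We do not decide whether, for $d\ge4$, some suboperad of $\mathcal Cacti_d$ with the subspace topology is equivalent to $f\mathcal D$.

## Appendix A: The monoid $J$

Throughout this appendix $d\ge2$.

### A.1 The generators

**A.1.1 Lemma.** *The functions $\phi_s$ satisfy $\phi_{-s}(-z)=-\phi_s(z)$ and have the following properties.*

i) *On $[-1,1]$, the function $\phi_s$ is regular, has positive derivative, and takes values in $[-1,1]$. It fixes $\pm1$ if $|s|<1$.*

ii) *If $0<s\le1/2$, then $\phi_s(z)<z$ on $(-1,1)$.*

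iii) *If $s\ne0$, then $\phi_s(z)/z$ tends to a limit $\lambda_s\in(0,1/2)$ as $z\to\infty$.*

iv) *If $s\ne0$, then $\phi_s(2)=\phi_s(s/2)$.*

*Proof.* The symmetry is immediate. The function $\chi_s$ fixes $\pm1$. On $[-1,1]$ we have

$$|\chi_s'-1|\le2c,\qquad|\chi_s(z)-z|\le\tfrac c2(1-z^2),\qquad\theta_s'(z)=\frac12+\frac{1-s^2}{2(1-sz)^2}.$$

Also $\theta_s$ fixes $\pm1$ for $|s|<1$, and $\theta_{\pm1}(z)=(z\mp1)/2$. This gives i).

For $w=\chi_s(z)$ and $s>0$, we have $1-w^2\ge(1-c)(1-z^2)$ and $\theta_s(w)\le w-\frac s4(1-w^2)$. Since $c/2<s(1-c)/4$, this gives ii). In iii) the limit is $1/(2+2c)$. Finally $\chi_s(2)=s/2=\chi_s(s/2)$, which gives iv). ∎

Over the complement of $\pm p$, the inverse of $\kappa_v$, $v=sp$, is the analytic map

$$g_v(x)=\phi_s(z)\,p+\mu\cdot(x-zp),\qquad z=\langle x,p\rangle,\qquad\mu=\sqrt{\frac{1-\phi_s(z)^2}{1-z^2}}. \tag{A.1}$$

By the symmetry in A.1.1, this formula is also valid for negative $s$.

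### A.2 Unique factorization

*Proof of Proposition 2.3.2.* Off a finite set, the inverse of $\kappa_{v_1}\cdots\kappa_{v_k}A$ is $g=A^{-1}g_{v_k}\cdots g_{v_1}$. We prove that two such words which agree on a non-empty open set are identical. It suffices to show that they are both empty or have the same letter $v_1$. One can then cancel the open map $g_{v_1}$ and use induction. We read off $v_1$ from the behaviour of $g$ at infinity on the complexified sphere.

*A valuation.* Choose a point of the open set at which all stages of both words are analytic and given by (A.1). Let $\mathbb K$ be the fraction field of the ring of real analytic germs at that point, and let $x\in\mathbb K^{d+1}$ be the coordinate vector. Fix $p\in S^d$, put $z=\langle x,p\rangle$, and let $\xi_1,\dots,\xi_d$ be orthonormal coordinates on $p^\perp$. The field $\mathbb K$ contains the ring

$$\mathbb R(z)[\xi_1,\dots,\xi_d]\big/\big(\textstyle\sum\xi_i^2-1+z^2\big).$$

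Filter this ring by the degree in $\xi$. The associated graded ring $\mathbb R(z)[\xi]/(\sum\xi_i^2)$ is a domain, because $d\ge2$. So minus the degree defines a valuation on the fraction field. Extend it to a valuation $\nu$ of $\mathbb K$, possibly with a larger value group. Then $\nu$ is trivial on $\mathbb R(z)$, and $\nu\langle x,e\rangle=-1$ for every real vector $e\notin\mathbb Rp$. Write $a\equiv b$ if $\nu(a-b)>0$.

Let $q\in S^d$, and let $\Psi\in\mathbb R(z)$ be non-constant. Say that $y\in\mathbb K^{d+1}$ has *type* $(q,\Psi)$ if

$$\langle y,q\rangle\equiv\Psi\qquad\text{and}\qquad\nu\langle y,e\rangle=-1\ \text{ for all real }e\notin\mathbb Rq .$$

A type is unique up to a common sign of $q$ and $\Psi$. The vector $x$ has type $(p,z)$. Applying a real orthogonal map changes only $q$.

*The effect of one letter.* Let $y$ have type $(q,\Psi)$ and let $y'=g_v(y)$, where $v=sq'$ with $q'\in S^d$ and $s\neq0$. Put $w=\langle y,q'\rangle$ and $\phi=\phi_s(w)$. Then

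$$y'=\mu y+(\phi-\mu w)q',\qquad\mu^2=(1-\phi^2)/(1-w^2).$$

Suppose first that $v\in\mathbb Rq$. We may take $q'=q$. Then $w\equiv\Psi$, and $\Psi$ is transcendental over $\mathbb R$, so every non-zero real rational function of $w$ has valuation zero. Thus $\nu(\mu)=0$, and $y'$ has type $(q,\phi_s\circ\Psi)$.

Suppose now that $v\notin\mathbb Rq$. Then $\nu(w)=-1$, and $\phi/w\equiv\lambda_s$ by A.1.1 iii). The element $m=\mu w/\phi$ satisfies $m^2=(1-\phi^{-2})/(1-w^{-2})$, so $\nu(m^2-1)\ge2$. Since $\nu(2)=0$, either $\nu(m-1)\ge2$ or $\nu(m+1)\ge2$. In the first case $\mu\equiv\lambda_s$ and $\phi-\mu w=\phi(1-m)\equiv0$, so $y'$ has type $(q,\lambda_s\Psi)$. The second case reduces to the first on replacing $\mu$ by $-\mu$, which changes $y'$ by the orthogonal map $a\mapsto2\langle a,q'\rangle q'-a$. In both cases $y'$ has a type with function $\lambda_s\Psi$.

*The first letter.* It follows that $g(x)$ has a type with function

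$$\Psi=\psi_k\circ\dots\circ\psi_1,$$

where each $\psi_i$ is some $\phi_s$ or is multiplication by some $\lambda_s$. Here $\psi_1=\phi_s$ if $v_1=sp$, and $\psi_1$ is a multiplication if $v_1\notin\mathbb Rp$. Each $\psi_i$ maps $[-1,1]$ injectively into itself. Consider the equation

$$\Psi(\zeta)=\Psi(2),\qquad\zeta\in[-1,1].$$

It has no solution if $k=0$. It has no solution if $v_1\notin\mathbb Rp$, since then $\psi_1$ maps $[-2,2]$ injectively into $[-1,1]$. If $v_1=sp$, its only solution is $\zeta=s/2$, by A.1.1 iv).

For every $p$, our two words give the same $\Psi$ up to sign, and hence the same equation. So they are both empty or have the same first letter. ∎

### A.3 The properties (M2) and (M3)

**A.3.1 Lemma.** *The monoid $J_\infty$ satisfies (M2) and (M3).*

*Proof.* Let $p\in S^d$ be the unit vector representing $\infty$. For an integer $k\geq0$ and $k\le u\le k+1$, put

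$$\delta_u=\kappa_{(u-k)p/2}\circ(\kappa_{p/2})^k .$$

The norm on $\mathbb R^d$ is an increasing function of $\langle x,p\rangle$. By A.1.1 ii), $\delta_u^{-1}$ does not increase this coordinate, and the iterates of $\phi_{1/2}$ converge to $-1$ uniformly on compact subsets of $[-1,1)$. This is (M3).

For $|s|<1$, the expression (A.1) extends smoothly to all $(s,p,x)$, by A.1.1 i). Differentiating at $s=0$ gives

$$g_v(x)=x-\tfrac12\big(v-\langle v,x\rangle x\big)+s^2T(s,p,x),\qquad v=sp,$$

with $T$ smooth. So $g_v(x)$ is a $C^1$ function of $(v,x)$ for $|v|<1$. The vector fields $v-\langle v,x\rangle x$ and the infinitesimal rotations span the Lie algebra of the Möbius group. This group is transitive on pairs of distinct points of $S^d$. Hence, for each $x_0\in\mathbb R^d$, the map

$$(A,v)\longmapsto\big(Ag_v(x_0),Ag_v(\infty)\big)$$

is a submersion at $(1,0)$.

Restrict to a slice through $(1,0)$ on which this map is a local diffeomorphism, and apply the implicit function theorem. We get a neighbourhood $U$ of $x_0$ and a continuous function $(A,v)$ of $(x,x')\in U\times U$ with $Ag_v(x)=x'$ and $Ag_v(\infty)=\infty$. It equals $(1,0)$ when $x=x'$. Put $\tau(x,x')=\kappa_vA^{-1}\in J_\infty^\circ$.

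Let $h\in J_\infty^\circ$, and let $\gamma$ be a path in $U$ starting at $h^{-1}(0)$. Then $t\mapsto h\circ\tau(\gamma(0),\gamma(t))$ lifts $\gamma$, starts at $h$, and depends continuously on $(h,\gamma)$. So the map in (M2) is locally a fibration, and hence a Serre fibration. ∎
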